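\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\Vert #1\Vert_{\rm TV}}
\newcommand{\hE}{\widehat{\ms E}}

\title[Trace and finite-dimensional distributions]{Metastable Markov
chains: equivalence, up to negligible sets, of the convergence of the
trace and of the finite-dimensional distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landim, Loulakis and Mourragui deduced the convergence of the
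finite-dimensional distributions of a metastable Markov chain from the
convergence of its trace, under an additional hypothesis. We prove that
no such hypothesis is needed once each well is enlarged by a set of
negligible relative measure, and that the two notions of metastability
are therefore equivalent. If the wells are kept fixed, the hypothesis is
necessary, and it may fail even for reversible chains. We find the
optimal rate of decay of the time spent outside the wells which makes it
automatic. Finally, for metastable chains satisfying a sector condition,
we show that the state converges in total variation to a mixture of local
equilibria if and only if the mixing time of the trace on each well is
negligible.
\end{abstract}

\maketitle

\section{Introduction}

Among the mathematical theories of metastability \cite{OV, BdH, Lan}, the
martingale approach of Beltr\'an and Landim \cite{BL1, BL2} is designed
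for dynamics with several wells of comparable depth. Its conclusion
concerns a modified trajectory, from which the excursions outside the
wells have been deleted. Landim, Loulakis and Mourragui \cite{LLM} gave
conditions under which it can be turned into a statement on the original
chain at fixed times. Here we determine to what extent such conditions
are needed. We first recall the framework.

\smallskip\noindent{\bf The wells.} Let $\xi^N(t)$, $N\ge1$, be
irreducible continuous-time Markov chains on finite sets $E_N$, already
speeded up by the metastable time-scale. We write $\bb P_\eta$,
$\bb E_\eta$ for the law and the expectation of the chain started from
$\eta$. Fix $S=\{1,\dots,\mathfrak n\}$ and a partition of $E_N$ into
nonempty wells $\ms E^x_N$, $x\in S$, and a remainder $\Delta_N$. Let
$\ms E_N$ be the union of the wells. Put $X_N(t)=x$ if
$\xi^N(t)\in\ms E^x_N$, and $X_N(t)=0$ if $\xi^N(t)\in\Delta_N$.

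\smallskip\noindent{\bf Trace process.} The trace of the chain on a
nonempty set $\ms A$ is the Markov chain $\xi^N(S_{\ms A}(t))$, where
\[
S_{\ms A}(t)\;=\;\sup\Big\{s\ge0:\int_0^s\one\{\xi^N(r)\in\ms A\}\,dr
\le t\Big\}\;.
\]
Each $S_{\ms A}(t)$ is a stopping time of the right-continuous natural
filtration. The stationary state of the trace is that of $\xi^N$
conditioned on $\ms A$ \cite[Section 6]{BL1}. Write $S_N=S_{\ms E_N}$ and
$X^T_N(t)=X_N(S_N(t))$.

\smallskip\noindent{\bf Two notions of metastability.} Let $\bs X(t)$ be
a Markov chain on $S$, not necessarily irreducible, with laws $\bs P_x$,
expectations $\bs E_x$ and transition probabilities $p_t(x,y)$.
Metastability in the sense of the trace consists of two conditions.
\begin{enumerate}
\item[({\bf H1})] For all $x\in S$ and all sequences
$\eta^N\in\ms E^x_N$, the law of $X^T_N$ under $\bb P_{\eta^N}$ converges
to $\bs P_x$, for the Skorohod topology.
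\item[({\bf H2})] For all $t>0$,
$\max_{\eta\in\ms E_N}\int_0^t\bb P_\eta[\xi^N(s)\in\Delta_N]\,ds\to0$.
\end{enumerate}
The second notion involves no time change.
\begin{enumerate}
\item[({\bf FDD})] For all $x\in S$ and all sequences
$\eta^N\in\ms E^x_N$, the finite-dimensional distributions of $X_N$ under
$\bb P_{\eta^N}$ converge to those of $\bs P_x$.
\end{enumerate}
A sequence of chains is called metastable, in one sense or the other, if
there exist wells for which the corresponding conditions hold
\cite[Section 2]{Lan}.

\smallskip\noindent{\bf Earlier work.} The main result of \cite{LLM},
Proposition 2.1 there, states that (FDD) follows from (H1), (H2) and
\begin{equation}
\tag{H3}
\lim_{\delta\to0}\,\limsup_{N\to\infty}\,\max_{\eta\in\ms E_N}\,
\sup_{2\delta\le s\le3\delta}\bb P_\eta[\xi^N(s)\in\Delta_N]\;=\;0\;.
\end{equation}
To our knowledge, this has remained the general criterion for (FDD); see
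\cite[Theorem 12.1]{Lan} and, for diffusions, \cite[Section 3]{LLS}.
Landim, Marcondes and Seo \cite{LMS} characterized the pair (H1), (H2)
through the resolvent, and Kim and Lee \cite{KL2} extended this to
countably many wells. The resolvent, however, only controls time
averages. Proposition 2.2 of \cite{LLM} gives sufficient conditions for
the law of $\xi^N(t)$ to approach a mixture of local equilibria. They
require the chain to mix inside a well before it first leaves it.
Convergence of this kind has since been used to compute mixing times
\cite{Lee, KL1}.

\smallskip\noindent{\bf Results.} One would like (H1) and (H2) to imply
(FDD). For prescribed wells this is false, even under reversibility. We
prove that it is true for every chain after a negligible enlargement of
the wells, and that the converse holds as well. For prescribed wells, we
find the optimal rate in (H2) which yields (FDD). Lastly, we give
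necessary and sufficient conditions for the convergence of the state.

\section{Notation and Results}

Let $L_N$, $P_t=e^{tL_N}$ and $\mu_N$ be the generator, the semigroup and
the stationary state of $\xi^N(t)$. Let
$\mu^x_N=\mu_N(\,\cdot\,|\,\ms E^x_N)$. We write
$H_{\ms A}=\inf\{t\ge0:\xi^N(t)\in\ms A\}$, $\delta_\eta$ for the Dirac
mass at $\eta$, and $\tv{\mu-\nu}=\max_A|\mu(A)-\nu(A)|$.

\smallskip\noindent{\bf Convergence of the finite-dimensional
distributions.} The first theorem assumes neither reversibility nor any
form of mixing.

\begin{theorem}
\label{t1}
\begin{enumerate}
\item[(a)] Condition {\rm (FDD)} holds if and only if {\rm (H1)},
{\rm (H2)} and {\rm (H3)} hold.
\item[(b)] Assume {\rm (H1)} and {\rm (H2)}. There exist disjoint sets
$\hE^x_N\supset\ms E^x_N$, $x\in S$, such that
\[
\lim_{N\to\infty}\frac{\mu_N(\hE^x_N\setminus\ms E^x_N)}
{\mu_N(\ms E^x_N)}\;=\;0\;,
\]
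and such that {\rm (FDD)} holds for the wells $\hE^x_N$, with the same
limit $\bs X$.
\item[(c)] Assume {\rm (H1)} and {\rm (H2)}. With the original wells, the
convergence holds from most initial configurations: for all
$x,y_1,\dots,y_k\in S$ and $t_1,\dots,t_k>0$,
\[
\sum_{\eta}\mu^x_N(\eta)\,\Big|\,
\bb P_\eta[X_N(t_i)=y_i,\ i\le k]-\bs P_x[\bs X(t_i)=y_i,\ i\le k]\,
\Big|\;\longrightarrow\;0\;.
\]
\end{enumerate}
\end{theorem}

The ``if'' part of (a) is the result of \cite{LLM}. By (a) and (b),
\emph{a sequence of chains is metastable in the sense of the trace if and
only if it is metastable in the sense of the finite-dimensional
distributions}, with the same time-scale and the same limit.

\smallskip\noindent{\bf Prescribed wells.} Define
\[
\eps_N\;=\;\max_{\eta\in\ms E_N}\int_0^\infty e^{-s}\,
\bb P_\eta[\xi^N(s)\in\Delta_N]\,ds\;,\qquad
\kappa_N\;=\;2+\max_{x\in S}\,\max_{\eta\in\ms E^x_N}
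\log\frac1{\mu^x_N(\eta)}\;.
\]
Condition (H2) is equivalent to $\eps_N\to0$. We say that sets
$\ms W_N\subset E_N$ \emph{carry the chain} if
\[
\lim_{N\to\infty}\,\max_{\eta\in\ms E_N}\int_0^\infty e^{-s}\,
\bb P_\eta[\xi^N(s)\notin\ms W_N]\,ds\;=\;0\;.
\]
Under (H2) the sets $\ms E_N$ carry the chain, but much smaller sets may
do so too.

\begin{theorem}
\label{t2}
Assume {\rm (H1)} and {\rm (H2)}. Then {\rm (FDD)} holds for the original
wells in each of the following cases.
\begin{enumerate}
\item[(a)] $\eps_N^2\,|\ms W_N|\to0$ for some sets $\ms W_N$ which carry
the chain. In particular, it suffices that $\eps_N^2\,|\ms E_N|\to0$.
\item[(b)] The chain is reversible and $\eps_N^2\,\kappa_N\to0$.
\end{enumerate}
Both rates are optimal. For every $c_0>0$ and every sequence
$n_N\to\infty$, there are reversible chains which satisfy {\rm (H1)} and
{\rm (H2)} but not {\rm (FDD)}, and for which $|E_N|\le n_N$,
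$\kappa_N\le n_N$ and $\eps_N^2\,n_N\le c_0$ for all large $N$.
\end{theorem}

Condition (a) involves neither the stationary state, nor the size of the
jump rates, nor the cardinality of $\Delta_N$.

\smallskip\noindent{\bf Convergence of the state.} Let
$\mu^{N,\eta}_{t_1,\dots,t_k}$ be the law of
$(\xi^N(t_1),\dots,\xi^N(t_k))$ under $\bb P_\eta$. The conclusion of
\cite[Proposition 2.2]{LLM} is the following property.
\begin{enumerate}
\item[({\bf CS})] For all $x\in S$ and $0<t_1<\dots<t_k$, uniformly in
$\eta\in\ms E^x_N$,
\[
\Big\Vert\,\mu^{N,\eta}_{t_1,\dots,t_k}-\sum_{y_1,\dots,y_k\in S}
\bs P_x[\bs X(t_i)=y_i,\ i\le k]\;
\mu^{y_1}_N\times\dots\times\mu^{y_k}_N\,\Big\Vert_{\rm TV}
\;\longrightarrow\;0\;.
\]
\end{enumerate}
Let $P^{T,x}_t$ be the semigroup of the trace on $\ms E^x_N$, and let
$T^{N,x}_{\rm mix}$ be its mixing time at distance $1/(2e)$. Let
$P^{R,x}_t$ be the semigroup of the reflected chain, in which the jumps
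out of $\ms E^x_N$ are suppressed. The mixing hypotheses of \cite{LLM}
ask for sets $\ms B^x_N\subset\ms E^x_N$, $x\in S$, with two properties.
\begin{enumerate}
\item[({\bf M1})] The hitting time of $\ms B^x_N$ by the trace on
$\ms E^x_N$ tends to $0$ in probability, uniformly over the initial
configurations in $\ms E^x_N$.
\item[({\bf M2})] For some $\vartheta_N\to0$, uniformly in
$\eta\in\ms B^x_N$,
\[
\bb P_\eta[H_{\Delta_N}\le2\vartheta_N]\to0\;,\qquad
\tv{\delta_\eta P^{R,x}_{\vartheta_N}-\mu^x_N}\to0\;.
\]
\end{enumerate}
The chains satisfy a \emph{sector condition} if, for some $C_0$
independent of $N$ and all real functions $f$, $g$,
\begin{equation}
\label{sector}
\langle f,L_Ng\rangle_{\mu_N}^2\;\le\;C_0\,
\langle f,-L_Nf\rangle_{\mu_N}\,\langle g,-L_Ng\rangle_{\mu_N}\;.
\end{equation}
Reversible chains satisfy it with $C_0=1$. Finally, set
\begin{align*}
m_N(t)\;&=\;\max_{x\in S}\,\max_{\eta\in\ms E^x_N}
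\tv{\delta_\eta P_t-\mu^x_N}\;,\\
c^T_N(h)\;&=\;\max_{x\in S}\,\max_{\eta\in\ms E^x_N}\Big\Vert\,
\frac1h\int_0^h\delta_\eta P^{T,x}_s\,ds-\mu^x_N\,\Big\Vert_{\rm TV}\;.
\end{align*}

\begin{theorem}
\label{t3}
{\rm (a)} For arbitrary chains, {\rm (CS)} holds if and only if
{\rm (H1)} and {\rm (H2)} hold and
\begin{equation}
\label{mix}
\lim_{\delta\to0}\,\limsup_{N\to\infty}\,m_N(\delta)\;=\;0\;.
\end{equation}
Moreover, {\rm (H1)}, {\rm (H2)}, {\rm (M1)} and {\rm (M2)} imply
{\rm (CS)}.

\noindent{\rm (b)} Under the sector condition, the following are
equivalent:
\begin{enumerate}
\item[(i)] {\rm (CS)} holds;
\item[(ii)] {\rm (H1)} and {\rm (H2)} hold, and $T^{N,x}_{\rm mix}\to0$
for all $x\in S$;
\item[(iii)] {\rm (H1)} and {\rm (H2)} hold, and $c^T_N(h)\to0$ for all
$h>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor}
Assume the sector condition, {\rm (H1)}, {\rm (H2)}, and {\rm (M1)} with
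sets $\ms B^x_N$ which are singletons. Then {\rm (CS)} and {\rm (FDD)}
hold.
\end{corollary}

\begin{remark}[On the hypotheses]
Besides (H1), (H2), (M1) and (M2), Proposition 2.2 of \cite{LLM} requires
that $\mu_N(\Delta_N)/\mu_N(\ms E^x_N)\to0$ for all $x$. It also requires
one of three further conditions: reversibility, wells of comparable
measure, or a mixing time estimate. Theorem \ref{t3}(a) removes both
requirements. Part (b) also dispenses with the reflected chain and with
all estimates on the exit time from a well. Example \ref{ex2} shows that
the sector condition cannot be omitted from Theorem \ref{t3}(b) or
Corollary \ref{cor}, nor reversibility from Theorem \ref{t2}(b).
\end{remark}

Theorem \ref{t1} and the positive part of Theorem \ref{t2} are proved in
Section \ref{s3}. Theorem \ref{t3} and its corollary are proved in
Section \ref{s4}. Section \ref{s5} contains the examples, including the
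one which gives the optimality in Theorem \ref{t2}. Two estimates for a
single finite chain are collected in Section \ref{s6}.

\section{Convergence of the finite-dimensional distributions}
\label{s3}

We shall use the resolvent criterion \cite[Theorem 2.3]{LMS}. It states
that (H1) and (H2) hold together if and only if, for all $\lambda>0$,
$x\in S$ and $g:S\cup\{0\}\to\bb R$ with $g(0)=0$,
\begin{equation}
\label{res}
\lim_{N\to\infty}\,\max_{\eta\in\ms E^x_N}\Big|\int_0^\infty
e^{-\lambda t}\big\{\bb E_\eta[g(X_N(t))]-\bs E_x[g(\bs X(t))]\big\}
\,dt\,\Big|\;=\;0\;.
\end{equation}

We begin with some direct consequences of (H1) and (H2). Let $\Lambda$ be
the largest holding rate of $\bs X$, and set
\begin{align*}
\gamma_N(\delta)\;&=\;\max_{\eta\in\ms E_N}
\bb P_\eta\big[X^T_N\text{ jumps in }[0,\delta]\,\big]\;,\\
a_N(\delta)\;&=\;\max_{x\in S}\,\max_{\eta\in\ms E^x_N}\,
\frac1\delta\int_0^\delta\bb P_\eta[\xi^N(s)\notin\ms E^x_N]\,ds\;.
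\end{align*}
If the chain reaches a new well by time $\delta$, so does its trace.
Hence this event has probability at most $\gamma_N(\delta)$, and
\begin{equation}
\label{ag}
a_N(\delta)\;\le\;\gamma_N(\delta)+e^{\delta}\eps_N/\delta\;.
\end{equation}
Thus, under (H1) and (H2),
\begin{equation}
\label{small}
\limsup_{N\to\infty}\gamma_N(\delta)\le\Lambda\delta\;,\qquad
\limsup_{N\to\infty}a_N(\delta)\le\Lambda\delta\;.
\end{equation}
We always have $S_N(r)\ge r$. If $S_N(r)>r+\delta$, the chain spends a
time at least $\delta$ in $\Delta_N$ before $r+\delta$. Therefore,
\begin{equation}
\label{clock}
\max_{\eta\in\ms E_N}\bb P_\eta[S_N(r)>r+\delta]\;\le\;
e^{r+\delta}\eps_N/\delta\;.
\end{equation}
Since $\bs X$ has no fixed time of discontinuity, (H1) gives the
convergence in law of $X^T_N(r_N)$ to $\bs X(r)$ whenever $r_N\to r$. By
compactness, for all $t>0$ and $x,y\in S$,
\begin{equation}
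\label{unif}
\lim_{N\to\infty}\,\max_{\eta\in\ms E^x_N}\,\sup_{0\le r\le t}
\big|\,\bb P_\eta[X^T_N(r)=y]-p_r(x,y)\,\big|\;=\;0\;.
\end{equation}

Note also that (FDD) is equivalent to
\begin{equation}
\label{oned}
\lim_{N\to\infty}\,\max_{\eta\in\ms E^x_N}
\big|\,\bb P_\eta[X_N(t)=y]-p_t(x,y)\,\big|=0
\quad\text{for all } t>0,\ x,y\in S\;.
\end{equation}
Indeed, (FDD) gives \eqref{oned} along a sequence of maximizing
configurations. Conversely, \eqref{oned} and the Markov property give the
convergence of $\bb P_{\eta^N}[X_N(t_i)=y_i,\ i\le k]$ for
$y_1,\dots,y_k\in S$, and the limits add up to one.

The next lemma shows that the local equilibria are almost stationary at
every small time, and not only on average.

\begin{lemma}
\label{leq}
For all $x\in S$, $t\ge0$ and $\delta>0$,
\begin{gather*}
\tv{\mu^x_NP_t-\mu^x_N}\;=\;\bb P_{\mu^x_N}[\xi^N(t)\notin\ms E^x_N]\;,\\
\sup_{0\le t\le\delta}\tv{\mu^x_NP_t-\mu^x_N}\;\le\;4\,a_N(2\delta)\;.
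\end{gather*}
\end{lemma}

\begin{proof}
By stationarity, $\mu^x_NP_t\le\mu_N/\mu_N(\ms E^x_N)$, and the
right-hand side coincides with $\mu^x_N$ on $\ms E^x_N$. The positive
part of $\mu^x_NP_t-\mu^x_N$ is thus the restriction of $\mu^x_NP_t$ to
the complement of $\ms E^x_N$. This proves the identity.

Call its common value $d(t)$. Since $P_t$ contracts the total variation
distance,
\[
d(t)\;\le\;\tv{\mu^x_NP_t-\mu^x_NP_{t+s}}+d(t+s)\;\le\;d(s)+d(t+s)\;.
\]
For $t\le\delta$, averaging over $s\in[0,\delta]$ gives
$d(t)\le(2/\delta)\int_0^{2\delta}d(s)\,ds\le4a_N(2\delta)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t1}}]
(a) By \cite[Proposition 2.1]{LLM}, only the necessity has to be proved.
Assume (FDD). Then \eqref{res} follows from \eqref{oned} by dominated
convergence, so that (H1) and (H2) hold. Let
$u_N(t)=\max_{\eta\in\ms E_N}\bb P_\eta[\xi^N(t)\in\Delta_N]$. By
\eqref{oned}, $u_N(t)\to0$ for each $t$. Distinguishing whether or not
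$\xi^N(s)\in\Delta_N$, we get $u_N(t)\le u_N(s)+u_N(t-s)$ for
$0\le s\le t$. Averaging over $s$,
\[
\sup_{2\delta\le t\le3\delta}u_N(t)\;\le\;
\frac1\delta\int_0^{3\delta}u_N(s)\,ds\;.
\]
The right-hand side vanishes as $N\to\infty$, which gives (H3).

\smallskip
(b) \emph{The new wells.} Let $\delta_N=\sqrt{\eps_N}+1/N$, so that
$\delta_N\to0$ and $\eps_N/\delta_N\to0$. As $\gamma_N$ is nondecreasing,
\eqref{small} yields $\gamma_N(2\delta_N)\to0$. By \eqref{ag},
\[
\beta_N\;:=\;\big(2a_N(2\delta_N)+1/N\big)^{1/2}\;\longrightarrow\;0\;.
\]
We only consider $N$ so large that $\beta_N<1/2$. Define
\[
\varphi^x_N(\zeta)\;=\;\frac1{\delta_N}\int_0^{\delta_N}
\bb P_\zeta[\xi^N(s)\notin\ms E^x_N]\,ds\;,\qquad
\hE^x_N\;=\;\{\zeta\in E_N:\varphi^x_N(\zeta)\le\beta_N\}\;.
\]
These sets are disjoint because $\varphi^x_N+\varphi^y_N\ge1$ for
$x\ne y$. On $\ms E^x_N$ we have
$\varphi^x_N\le2a_N(2\delta_N)\le\beta_N^2$, so that
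$\ms E^x_N\subset\hE^x_N$.

\emph{Their measure.} By stationarity,
\[
\bb P_{\mu_N}[\xi^N(0)\notin\ms E^x_N,\ \xi^N(s)\in\ms E^x_N]\;=\;
\bb P_{\mu_N}[\xi^N(0)\in\ms E^x_N,\ \xi^N(s)\notin\ms E^x_N]\;.
\]
Average over $s\in[0,\delta_N]$. The left-hand side becomes at least
$(1-\beta_N)\,\mu_N(\hE^x_N\setminus\ms E^x_N)$, and the right-hand side
at most $\beta_N^2\,\mu_N(\ms E^x_N)$. This proves the first assertion.

\emph{The convergence.} Fix $t>0$ and $x,y\in S$, and take $N$ so large
that $2\delta_N<t$. Let $\eta\in\ms E^x_N$ and $r\in[t-\delta_N,t]$. Put
\[
\sigma=S_N(r-\delta_N)\;,\qquad
A=\{\sigma\le r,\ \xi^N(\sigma)\in\ms E^y_N\}\;.
\]
On $A$, the interval $[r,r+\delta_N]$ is contained in
$[\sigma,\sigma+2\delta_N]$. By the Markov property at time $r$, and then
at time $\sigma$,
\begin{align*}
\bb E_\eta\big[\one_A\,\varphi^y_N(\xi^N(r))\big]
\;&=\;\bb E_\eta\Big[\,\one_A\,\frac1{\delta_N}\int_r^{r+\delta_N}
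\one\{\xi^N(s)\notin\ms E^y_N\}\,ds\Big]\\
&\le\;2a_N(2\delta_N)\;\le\;\beta_N^2\;.
\end{align*}
Markov's inequality gives
$\bb P_\eta[A,\ \xi^N(r)\notin\hE^y_N]\le\beta_N$. Hence, by
\eqref{clock} and \eqref{unif},
\begin{equation}
\label{low}
\begin{aligned}
\bb P_\eta[\xi^N(r)\in\hE^y_N]\;&\ge\;
\bb P_\eta[X^T_N(r-\delta_N)=y]-e^t\eps_N/\delta_N-\beta_N\\
&\ge\;p_t(x,y)-o(1)\;,
\end{aligned}
\end{equation}
uniformly in $\eta$ and $r$.

Now let $\zeta\in\hE^x_N$. Then
$\bb P_\zeta[H_{\ms E^x_N}>\delta_N]\le\varphi^x_N(\zeta)\le\beta_N$.
The strong Markov property at $H_{\ms E^x_N}$ and \eqref{low} show that
\[
\bb P_\zeta[\xi^N(t)\in\hE^y_N]\;\ge\;p_t(x,y)-o(1)\;,
\]
uniformly in $\zeta$. Summed over $y$, the left-hand sides give at most
$1$, while $\sum_yp_t(x,y)=1$. The matching upper bounds follow. This is
\eqref{oned} for the new wells.

\smallskip
(c) The order parameters of the old and of the new wells coincide when
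the chain is in $\ms E_N$. By (b), it is therefore enough to show that
$\bb P_{\mu^x_N}[\xi^N(t)\in\Delta_N]\to0$ for each $t>0$. For all
$s\ge0$, this probability is at most
\[
\bb P_{\mu^x_N}[\xi^N(t+s)\in\Delta_N]+\tv{\mu^x_NP_s-\mu^x_N}\;.
\]
Averaging over $s\in[0,\delta]$ and using Lemma \ref{leq}, we bound it by
$e^{t+\delta}\eps_N/\delta+a_N(\delta)$. Let $N\to\infty$ and then
$\delta\to0$.
\end{proof}

\subsection{The assumption (H3)}
We now keep the wells fixed. The general case rests on Lemma
\ref{lorenz} of the Appendix. In the reversible case we use a theorem of
Liskevich and Perelmuter \cite{LP}: if a Markov generator $L$ is
reversible with respect to $\mu$ and $1<q<\infty$, then
\begin{equation}
\label{lp}
\Vert e^{zL}\Vert_{L^q(\mu)\to L^q(\mu)}\le1
\quad\text{for all $z\in\bb C$ with }|\arg z|\le\arccos|1-2/q|\;.
\end{equation}
We take $q$ of order $\log(1/\mu(\eta))$, as Norris, Peres and Zhai do
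with a maximal inequality in \cite[Proposition 1.5]{NPZ}.

\begin{proof}[{\bf Proof of Theorem \ref{t2}}]
The optimality is proved in Example \ref{ex1}. By Theorem \ref{t1}(a), it
remains to verify (H3) in both cases.

(a) Apply Lemma \ref{lorenz} with $D=\Delta_N$ and $W=\ms W_N$. It shows
that $\bb P_\eta[\xi^N(t)\in\Delta_N]\to0$, uniformly in $\eta\in\ms E_N$
and in $t$ in compact subsets of $(0,\infty)$.

(b) Fix $\eta\in\ms E^x_N$ and let $q=\kappa_N\ge2$. The entire function
$u(z)=(e^{zL_N}\one_{\ms E^x_N})(\eta)$ satisfies, in the sector of
\eqref{lp},
\[
|u(z)|\;\le\;\mu_N(\eta)^{-1/q}\,\mu_N(\ms E^x_N)^{1/q}
\;=\;\mu^x_N(\eta)^{-1/q}\;\le\;e\;.
\]
The sine of the half-angle of this sector is
$2\sqrt{q-1}/q\ge1/\sqrt q$. The sector thus contains the disc of center
$t>0$ and radius $t/\sqrt q$, and Cauchy's estimate gives
$|u'(t)|\le e\sqrt q/t$.

Let $0<\delta\le1$, $t\in[2\delta,3\delta]$ and $h=\delta^2/\sqrt q$. For
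$s\le4\delta$ we have
$1-u(s)\le\gamma_N(4\delta)+\bb P_\eta[\xi^N(s)\in\Delta_N]$. Hence
\begin{align*}
\bb P_\eta[\xi^N(t)\in\Delta_N]\;\le\;1-u(t)
\;&\le\;\frac1h\int_t^{t+h}\{1-u(s)\}\,ds+\frac{e\sqrt q\,h}{2\delta}\\
&\le\;\gamma_N(4\delta)
+\frac{e^{4\delta}\,\eps_N\sqrt{\kappa_N}}{\delta^2}
+\frac{e\,\delta}2\;.
\end{align*}
Letting $N\to\infty$ and then $\delta\to0$, we obtain (H3).
\end{proof}

\section{Convergence of the state}
\label{s4}

\begin{proof}[{\bf Proof of Theorem \ref{t3}(a)}]
Assume (CS). Then (FDD) holds, and so do (H1) and (H2) by Theorem
\ref{t1}(a). Moreover,
\begin{equation}
\label{mlam}
\limsup_{N\to\infty}m_N(\delta)\;\le\;\max_x\{1-p_\delta(x,x)\}
\;\le\;\Lambda\delta\;,
\end{equation}
which gives \eqref{mix}.

Conversely, assume (H1), (H2) and \eqref{mix}. By Lemma \ref{leq}, for
$\zeta\in\ms E^y_N$ and $\delta\le s\le2\delta$,
\begin{equation}
\label{win}
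\tv{\delta_\zeta P_s-\mu^y_N}\;\le\;m_N(\delta)+4a_N(2\delta)\;.
\end{equation}
Fix $t>2\delta$ and $\eta\in\ms E^x_N$, and let $\sigma=S_N(t-2\delta)$.
By \eqref{clock}, $t-\sigma\in[\delta,2\delta]$ outside an event of
probability at most $e^t\eps_N/\delta$. The strong Markov property at
$\sigma$ and \eqref{win} give
\[
\Big\Vert\,\delta_\eta P_t-\sum_{y\in S}
\bb P_\eta[X^T_N(t-2\delta)=y]\,\mu^y_N\,\Big\Vert_{\rm TV}
\;\le\;m_N(\delta)+4a_N(2\delta)+e^t\eps_N/\delta\;.
\]
Let $N\to\infty$ and then $\delta\to0$. By \eqref{small} and
\eqref{unif}, we obtain (CS) for $k=1$.

The general case follows by induction. The measure
$\mu^{N,\eta}_{t_1,\dots,t_k}$ is obtained from
$\mu^{N,\eta}_{t_1,\dots,t_{k-1}}$ by drawing a new coordinate from
$\delta_\zeta P_{t_k-t_{k-1}}$, where $\zeta$ is the last coordinate.
First replace $\mu^{N,\eta}_{t_1,\dots,t_{k-1}}$ by the corresponding
mixture. In each term of this mixture, $\zeta\in\ms E^{y_{k-1}}_N$. We
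may then replace $\delta_\zeta P_{t_k-t_{k-1}}$ by
$\sum_yp_{t_k-t_{k-1}}(y_{k-1},y)\,\mu^y_N$. Both errors vanish uniformly
in total variation.

Finally, assume (H1), (H2), (M1) and (M2). Let $\eta\in\ms E^x_N$.
Suppose that $H_{\ms B^x_N}>\delta/2$. Then either the trace on
$\ms E^x_N$ needs a time larger than $\delta/4$ to hit $\ms B^x_N$, or
the chain spends at least half of $[0,\delta/2]$ outside $\ms E^x_N$.
Hence, by (M1),
\[
\bb P_\eta[H_{\ms B^x_N}>\delta/2]\;\le\;2a_N(\delta/2)+o(1)\;.
\]
For $\zeta\in\ms B^x_N$, couple the chain with the reflected one until it
leaves $\ms E^x_N$. This gives
\[
\tv{\delta_\zeta P_{\vartheta_N}-\mu^x_N}\le
\bb P_\zeta[H_{\Delta_N}\le\vartheta_N]+\gamma_N(\vartheta_N)
+\tv{\delta_\zeta P^{R,x}_{\vartheta_N}-\mu^x_N}=o(1)\;,
\]
uniformly in $\zeta$. By the strong Markov property at $H_{\ms B^x_N}$
and Lemma \ref{leq},
\[
m_N(\delta)\;\le\;2a_N(\delta/2)+4a_N(2\delta)+o(1)\;.
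\]
Thus \eqref{mix} follows from \eqref{small}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t3}(b)}]
Define $c_N(h)$ as $c^T_N(h)$, with $P_s$ in place of $P^{T,x}_s$.
Consider the occupation measures, during $[0,h]$, of a trajectory and of
its trace on $\ms E^x_N$. Both have mass $h$, and the second dominates
the restriction of the first to $\ms E^x_N$. Taking expectations,
\begin{equation}
\label{ces}
|c_N(h)-c^T_N(h)|\;\le\;a_N(h)\;.
\end{equation}
Let $C_1=2\sqrt{1+C_0}$.

\smallskip
(iii) $\Rightarrow$ (i). Apply Lemma \ref{taub} with $F=\ms E^x_N$. By
Lemma \ref{leq} and \eqref{ces}, for $0<h\le\delta/2$,
\[
m_N(\delta)\;\le\;4a_N(2\delta)+c^T_N(h)+a_N(h)+C_1h/\delta\;.
\]
Let $N\to\infty$, then $h\to0$, then $\delta\to0$. We obtain \eqref{mix},
and (CS) follows from part (a).

\smallskip
(i) $\Rightarrow$ (ii). Conditions (H1) and (H2) hold by part (a). We
claim that the generator $L^{T,x}_N$ of the trace on $\ms E^x_N$
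satisfies the sector condition with the same constant. For
$f:\ms E^x_N\to\bb R$, let
$\tilde f(\zeta)=\bb E_\zeta[f(\xi^N(H_{\ms E^x_N}))]$. The function
$L_N\tilde f$ vanishes outside $\ms E^x_N$, and it equals $L^{T,x}_Nf$ on
$\ms E^x_N$ by the formula for the jump rates of the trace
\cite[Corollary 6.2]{BL1}. Hence
\[
\langle f,L^{T,x}_Ng\rangle_{\mu^x_N}\;=\;
\langle\tilde f,L_N\tilde g\rangle_{\mu_N}\,/\,\mu_N(\ms E^x_N)\;,
\]
which proves the claim.

Since $c_N(h)\le h^{-1}\int_0^hm_N(s)\,ds$, Fatou's lemma, \eqref{mlam},
\eqref{ces} and \eqref{small} give $\limsup_Nc^T_N(h)\le2\Lambda h$.
Apply Lemma \ref{taub} to the trace, with $F$ its whole state space. For
$0<h\le t/2$,
\[
\limsup_{N\to\infty}\,\max_{\eta\in\ms E^x_N}
\tv{\delta_\eta P^{T,x}_t-\mu^x_N}\;\le\;2\Lambda h+C_1h/t\;.
\]
Letting $h\to0$, we see that the left-hand side vanishes for every $t>0$.
Thus $T^{N,x}_{\rm mix}\to0$.

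\smallskip
(ii) $\Rightarrow$ (iii). By the submultiplicativity of the distance to
equilibrium, $\max_\eta\tv{\delta_\eta P^{T,x}_s-\mu^x_N}\to0$ for each
$s>0$. It remains to integrate over $s\in[0,h]$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Write $\ms B^x_N=\{o\}$ and
$\nu_\eta=h^{-1}\int_0^h\delta_\eta P^{T,x}_s\,ds$. Let $\tau$ be the
hitting time of $o$ by the trace on $\ms E^x_N$. Comparing the occupation
measures of the trace during $[0,h]$ and during $[\tau,\tau+h]$, we get
\[
\tv{\nu_\eta-\nu_o}\;\le\;\bb E_\eta[\min\{\tau/h,1\}]\;.
\]
By (M1), this vanishes uniformly in $\eta\in\ms E^x_N$. Since
$\sum_\eta\mu^x_N(\eta)\,\nu_\eta=\mu^x_N$, it follows that
$c^T_N(h)\to0$. Theorem \ref{t3}(b) gives (CS), and hence (FDD).
\end{proof}

\section{Examples}
\label{s5}

In the first two examples, one coordinate of the chain flips between $1$
and $2$ at rate one, independently of the others, and labels the well.
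It coincides with $X_N(t)$ unless $\xi^N(t)\in\Delta_N$. Hence (H2)
implies \eqref{res}, and therefore (H1), where $\bs X$ is the flip chain.

\begin{example}[A reversible chain at the threshold]
\label{ex1}
Fix $c>0$ and $n_N\to\infty$, and let $\ell=\lfloor n_N/5\rfloor$, which
we assume to be large. Let $E_N=\{0,\dots,2\ell\}\times\{1,2\}$. The
first coordinate jumps one step to the right at rate $2\ell$ and one step
to the left at rate $\ell$. Jumps out of the interval are suppressed. Let
\[
J=\{j:|j-\ell|\le c\sqrt\ell\}\;,\qquad
\ms E^x_N=(\{0,\dots,2\ell\}\setminus J)\times\{x\}\;.
\]
The chain is reversible, with $\mu_N(i,x)$ proportional to $2^i$. Thus
$|E_N|=4\ell+2\le n_N$ and $\kappa_N\le2+(2\ell+1)\log2\le n_N$.
\end{example}

\noindent{\sl A. Condition (H2).} Let $\mathcal L$ be the generator of
the first coordinate. For $j\in J$, let $f(i)=2^{-(i-j)^+}$. A direct
computation gives
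\[
\mathcal Lf\;=\;-\ell\,\one_{\{j\}}+\ell\,2^{j-2\ell}\,\one_{\{2\ell\}}\;.
\]
Hence $\ell\,\one_{\{j\}}\le(1-\mathcal L)f+\ell\,2^{j-2\ell}$. Applying
the positive operator $(1-\mathcal L)^{-1}$, we find
$(1-\mathcal L)^{-1}\one_{\{j\}}\le2/\ell$ for large $\ell$. Therefore
$\eps_N\le2|J|/\ell$, and $\limsup_N\eps_N^2\,n_N\le80\,c^2$. In
particular, (H2) and (H1) hold.

\smallskip\noindent{\sl B. Failure of (FDD).} Start from
$(0,1)\in\ms E^1_N$. Until it hits $2\ell$, the first coordinate can be
written as $Z(t)-\min_{s\le t}Z(s)$, where $Z$ is the walk on $\bb Z$
with the same rates, started from $0$. The variable $-\min_{s\ge0}Z(s)$
has a geometric law which does not depend on $\ell$. The probability of
hitting $2\ell$ before time $1$ vanishes, and $(Z(1)-\ell)/\sqrt{3\ell}$
converges in law to a standard Gaussian variable $G$. Hence
\[
\lim_{N\to\infty}\bb P_{(0,1)}[X_N(1)=0]\;=\;
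P\big[\,|G|\le c/\sqrt3\,\big]\;>\;0\;.
\]
Choosing $80c^2<c_0$ proves the last assertion of Theorem \ref{t2}.

\begin{example}[A fast rotation]
\label{ex2}
Let $E_N=(\bb Z/N\bb Z)\times\{0,1\}\times\{1,2\}$, with $N$ large and
independent coordinates. The first one jumps from $i$ to $i+1$ at rate
$r_N=N\lfloor\sqrt N\rfloor+\lfloor N/2\rfloor$. The second one jumps
from $0$ to $1$ at rate $N^{1/8}$, and back at rate $N^{1/4}$. The third
one is the flip chain. Let $J$ be the set of sites at distance at most
$N^{4/5}$ from $0$, and let $\ms E^x_N=J^c\times\{0\}\times\{x\}$.
\end{example}

\noindent{\sl A. Condition (H2).} With the weight $e^{-s}$, the expected
time spent by the first coordinate at a given site is largest when it
starts there. It is then equal to
\[
\frac1{1+r_N}\,\Big\{1-\Big(\frac{r_N}{1+r_N}\Big)^N\Big\}^{-1}
\;=\;\frac{1+o(1)}N\;.
\]
Started from $0$, the second coordinate equals $1$ at any given time with
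probability at most $N^{-1/8}$. Thus $\eps_N=O(N^{-1/8})$, and (H1) and
(H2) hold. As $\mu^x_N$ is uniform, $\kappa_N\le2+\log N$, so that
$\eps_N^2\kappa_N\to0$.

\smallskip\noindent{\sl B. Mixing of the trace.} Start in $\ms E^x_N$.
The first coordinate completes a turn in a time of order $N^{-1/2}$. With
probability tending to one, it does so before the other coordinates move.
Hence (M1) holds for any singleton in $\ms E^x_N$.

Let $\tau_1<\tau_2$ be the first two jump times of the second coordinate.
They tend to $0$ in probability. The number of steps of the first
coordinate in $[\tau_1,\tau_2]$ is independent of the trajectory up to
$\tau_1$. It is geometric with mean of order $N^{5/4}$, so its law modulo
$N$ is within $o(1)$ of the uniform law in total variation. The clock of
the trace on $\ms E^x_N$ does not run during $[\tau_1,\tau_2)$. Up to an
error $o(1)$ in total variation, $\xi^N(\tau_2)$ thus has law $\mu^x_N$
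and is independent of the value of that clock at time $\tau_2$. Since
$\mu^x_N$ is stationary for the trace,
$\tv{\delta_\eta P^{T,x}_t-\mu^x_N}\to0$ for all $t>0$, uniformly in
$\eta$. Hence $T^{N,x}_{\rm mix}\to0$.

\smallskip\noindent{\sl C. Failure of (FDD).} Start from
$(\lceil N/2\rceil,0,1)\in\ms E^1_N$. The number of steps of the first
coordinate up to time $1$ is Poisson, with mean $r_N$ and standard
deviation of order $N^{3/4}\ll N^{4/5}$. Since $\lceil N/2\rceil+r_N$ is
a multiple of $N$, the probability that $X_N(1)=0$ tends to one. Thus
(FDD) and (CS) both fail.

\begin{example}[Dynamics which visit points]
Consider the reversible condensing zero-range process and the reversible
random walk in a potential field of \cite[Examples 5.2 and 5.3]{LLM}. As
shown there, they satisfy (H1), (H2), and (M1) with singletons. By
Corollary \ref{cor}, (CS) and (FDD) follow from these three properties
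alone. The exit time and spectral gap estimates used in \cite{LLM} to
verify (M2) are not needed. In particular, (CS) holds for this zero-range
process on any fixed number of sites, whereas the spectral gap estimate
is carried out in \cite{LLM} for two sites.
\end{example}

\section{Appendix}
\label{s6}

In this section, $P_t=e^{tL}$ is the semigroup of an irreducible chain on
a finite set $E$, with stationary state $\pi$.

\smallskip\noindent{\bf From occupation times to fixed times.} The first
lemma limits the precision with which a chain can time a visit to a set.
The square root in it is familiar from the bounds on hitting times of
Aldous and Shepp \cite{AS} and of Norris, Peres and Zhai \cite{NPZ}.
Here only the states where the chain spends most of its time are counted.
The proof uses the monotonicity of Lorenz curves under Markov kernels, a
classical fact of the theory of majorization \cite{MOA}, which we
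reprove.

\begin{lemma}
\label{lorenz}
Fix $\eta\in E$ and let $w(\zeta)=\int_0^\infty
e^{-s}P_s(\eta,\zeta)\,ds$. For all $D,W\subset E$ and $t>0$,
\[
e^{-t}P_t(\eta,D)\;\le\;\frac{w(E\setminus W)}t
\;+\;4\,\Big(\frac{w(D)\,\sqrt{|W|}}t\Big)^{1/2}\;.
\]
\end{lemma}

\begin{proof}
The measure $w$ is a strictly positive probability. Let $Q_s=e^{-s}P_s$
and
\[
\rho_s(\zeta)=\frac{Q_s(\eta,\zeta)}{w(\zeta)}\;,\qquad
U_s(c)=\sum_\zeta w(\zeta)\,(\rho_s(\zeta)-c)^+\;,\quad c\ge0\;.
\]
For each $\zeta$, $\int_0^\infty\rho_s(\zeta)\,ds=1$ and
$\rho_s(\zeta)\to0$ as $s\to\infty$. Also, $U_s(0)=e^{-s}$. Since
$wQ_r\le w$,
\[
\delta_\eta Q_{s+r}-cw\;\le\;(\delta_\eta Q_s-cw)\,Q_r
\;\le\;(\delta_\eta Q_s-cw)^+Q_r\;.
\]
Taking positive parts and summing, we see that $U_s(c)$ is nonincreasing
in $s$.

\smallskip
\emph{Step 1: the Lorenz curve.} For $z\ge0$, let
\[
K_s(z)\;=\;\inf_{c\ge0}\,\{U_s(c)+cz\}\;.
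\]
Then $0\le K_s(z)\le1$, and $K_s(z)$ is nonincreasing in $s$. List the
states as $\zeta_1,\zeta_2,\dots$ in nonincreasing order of $\rho_s$. Put
$z_0=0$ and $z_k=w(\zeta_1)+\dots+w(\zeta_k)$.

The convex function $c\mapsto U_s(c)+cz$ has right derivative
$z-w\{\rho_s>c\}$ and left derivative $z-w\{\rho_s\ge c\}$. If
$z_{k-1}\le z\le z_k$, it is therefore minimal at $c=\rho_s(\zeta_k)$,
and
\begin{equation}
\label{curve}
K_s(z)\;=\;\sum_{i<k}w(\zeta_i)\,\rho_s(\zeta_i)
+(z-z_{k-1})\,\rho_s(\zeta_k)\;.
\end{equation}
For $z\ge1$, $K_s(z)=e^{-s}$.

The functions $s\mapsto\rho_s(\zeta)$ are entire. Two of them are either
identical or agree at finitely many points of each bounded interval.
Hence $[0,\infty)$ is a locally finite union of intervals, on each of
which the same list $\zeta_1,\zeta_2,\dots$ can be used. Inside such an
interval, the function $z\mapsto-\partial_sK_s(z)$ is nonnegative. By
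\eqref{curve}, it is affine on $[z_{k-1},z_k]$, with slope
$-\partial_s\rho_s(\zeta_k)$. A nonnegative affine function of slope
$\alpha$ on an interval of length $l$ has integral at least
$|\alpha|\,l^2/2$. Thus
\begin{equation}
\label{affine}
\frac12\,w(\zeta_k)^2\,|\partial_s\rho_s(\zeta_k)|\;\le\;
\int_{z_{k-1}}^{z_k}\big(-\partial_sK_s(z)\big)\,dz\;.
\end{equation}

\smallskip
\emph{Step 2: a maximal inequality.} Fix $b>0$ and let
$V=\{\zeta:\sup_s\rho_s(\zeta)>b\}$. We claim that
\begin{equation}
\label{max}
\sum_{\zeta\in V}w(\zeta)^2\;\le\;8/b^2\;.
\end{equation}
Since $z_k\,\rho_s(\zeta_k)\le U_s(0)\le1$, we have $z_k\le2/b$ whenever
$\rho_s(\zeta_k)>b/2$. Sum \eqref{affine} over these indices $k$, and
integrate in time:
\[
\frac12\sum_\zeta w(\zeta)^2\int_0^\infty|\partial_s\rho_s(\zeta)|\,
\one\{\rho_s(\zeta)>b/2\}\,ds\;\le\;\int_0^{2/b}K_0(z)\,dz
\;\le\;\frac2b\;.
\]
If $\zeta\in V$, then $\rho_s(\zeta)$ descends from $b$ to $b/2$, so the
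time integral is at least $b/2$. This proves \eqref{max}.

\smallskip
\emph{Step 3: conclusion.} Only the states of $V$ contribute to $U_s(b)$.
By monotonicity, the Cauchy--Schwarz inequality and \eqref{max},
\[
t\,U_t(b)\;\le\;\int_0^\infty U_s(b)\,ds\;\le\;w(V)
\;\le\;w(E\setminus W)+\frac{\sqrt{8|W|}}b\;.
\]
On the other hand, $Q_t(\eta,D)\le b\,w(D)+U_t(b)$. Taking the infimum
over $b>0$ and using $2\cdot8^{1/4}\le4$ completes the proof.
\end{proof}

\smallskip\noindent{\bf From Ces\`aro mixing to mixing.} For reversible
chains, mixing of time averages implies mixing; see Aldous \cite{Ald} and
Peres and Sousi \cite{PS}. We need a version which is localized to one
well and which holds under the sector condition. The use of an extremum
over time is in the spirit of Basu, Hermon and Peres \cite{BHP}.

\begin{lemma}
\label{taub}
Assume that $L$ satisfies \eqref{sector} with respect to $\pi$. Let
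$F\subset E$ be nonempty and let $\pi_F=\pi(\,\cdot\,|F)$. Fix
$\eta\in E$ and $0<h\le t/2$, and let
$\nu=h^{-1}\int_0^h\delta_\eta P_s\,ds$. Then
\[
\tv{\delta_\eta P_t-\pi_F}\;\le\;\tv{\pi_FP_t-\pi_F}+\tv{\nu-\pi_F}
+2\sqrt{1+C_0}\;\frac ht\;.
\]
\end{lemma}

\begin{proof}
Apply \eqref{sector} to the real and imaginary parts of a complex
function $f$. This gives
$|{\rm Im}\,\langle-Lf,f\rangle_\pi|\le\sqrt{C_0}\;{\rm Re}\,
\langle-Lf,f\rangle_\pi$. Hence, if
$|\arg z|\le\pi/2-\arctan\sqrt{C_0}$, then
${\rm Re}\,\langle zLf,f\rangle_\pi\le0$ for all $f$, and $e^{zL}$ is a
contraction of $L^2(\pi)$. This sector contains the disc of center $r>0$
and radius $r/\sqrt{1+C_0}$. By Cauchy's estimate,
\[
\Vert LP_r\Vert_{L^2(\pi)\to L^2(\pi)}\;\le\;\sqrt{1+C_0}\,/\,r\;.
\]

Let $A=\{\zeta:\pi_F(\zeta)>P_t(\eta,\zeta)\}$. Then $A\subset F$, and
the distance to be estimated is $\pi_F(A)-P_t(\eta,A)$. Define
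\[
g(\zeta)\;=\;\min_{t-h\le r\le t}P_r(\zeta,A)\;\in\;[0,1]\;.
\]
For $0\le s\le h$ we have
$P_t(\eta,A)=(\delta_\eta P_s)(P_{t-s}\one_A)\ge(\delta_\eta P_s)(g)$.
Averaging over $s$,
\[
P_t(\eta,A)\;\ge\;\nu(g)\;\ge\;\pi_F(g)-\tv{\nu-\pi_F}\;.
\]
Moreover, $g\ge P_t\one_A-\int_{t-h}^t|LP_r\one_A|\,dr$. Since
$A\subset F$, for $r\ge t/2$,
\[
\pi_F\big(|LP_r\one_A|\big)\;\le\;
\frac{\Vert LP_r\one_A\Vert_{L^2(\pi)}}{\sqrt{\pi(F)}}
\;\le\;\frac{\sqrt{1+C_0}}r\,\sqrt{\frac{\pi(A)}{\pi(F)}}
\;\le\;\frac{2\sqrt{1+C_0}}t\;.
\]
Therefore
$\pi_F(g)\ge\pi_F(A)-\tv{\pi_FP_t-\pi_F}-2\sqrt{1+C_0}\,h/t$, and the
lemma follows.
\end{proof}

\end{document}
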